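# Sharp Lifespan of Quasilinear Wave Equations Exterior to an Arbitrary Obstacle in 2D

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that solutions of size $\varepsilon$ to quadratic quasilinear wave systems outside an arbitrary smooth planar obstacle exist up to time $A\varepsilon^{-2}$, provided the data lie outside a ball depending only on the obstacle. Nothing is assumed about the shape of the obstacle or its trapped rays, and the boundary condition may be Dirichlet or Neumann. The order $\varepsilon^{-2}$ is that of the Cauchy problem, and it is optimal for every obstacle. The condition on the data cannot be dropped: for one fixed obstacle and system, generic data inside a cavity admit no lifespan bound $\varepsilon^{-\gamma}$ with $\gamma>1$.

## 1. Introduction

We write $\partial=(\partial_0,\partial_1,\partial_2)=(\partial_t,\nabla)$, $\Omega=x_1\partial_2-x_2\partial_1$ and $Z=(\partial,\Omega)$. The indices $\alpha,\beta$ are summed over $0,1,2$, and $i$ over $1,2$. An *obstacle* $\mathcal K$ is the closure of a nonempty bounded open set in $\mathbb R^2$ with $C^\infty$ boundary, such that $\mathcal D=\mathbb R^2\setminus\mathcal K$ is connected. Put $\mathcal D_R=\mathcal D\cap B_R$. After scaling, $\mathcal K\subset B_1$.

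For $u=(u^1,\dots,u^m)$ we study
$$
\begin{cases}
\Box_cu=Q:=B(\partial u)+h^{\alpha\beta}(\partial u)\partial_\alpha\partial_\beta u,& t>0,\ x\in\mathcal D,\\
\mathcal Bu=0,& x\in\partial\mathcal K,\\
u(0)=\varepsilon f,\quad \partial_tu(0)=\varepsilon g.
\end{cases}\tag{1.1}
$$
Here $\Box_c=\partial_t^2-\operatorname{diag}(c_1^2,\dots,c_m^2)\Delta$ with all $c_I>0$, and $\Box=\partial_t^2-\Delta$. The function $B$ is smooth with $B(p)=O(|p|^2)$. The $h^{\alpha\beta}=h^{\beta\alpha}$ are smooth symmetric matrices vanishing at $p=0$. The operator $\mathcal B$ is either the identity or the normal derivative $\partial_\nu$. In the Neumann case we impose the usual admissibility condition [17]:
$$
\nu_ih^{i\beta}(p)q_\beta=0\ \text{ on }\partial\mathcal K\quad\text{whenever }\nu_ip_i=\nu_iq_i=0.\tag{1.2}
$$

For the planar Cauchy problem the lifespan is at least $A\varepsilon^{-2}$, and this is sharp [1, 7]. In three-dimensional exterior domains, Keel, Smith and Sogge [10, 11] and Metcalfe and Sogge [16] recovered the Cauchy theory outside star-shaped obstacles. Weak hyperbolic trapping was allowed in [15].

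The planar quadratic problem is more recent. Lai, Ren and Xu [14] obtained the lower bound $A\varepsilon^{-2}|\ln\varepsilon|^{-3}$ outside star-shaped obstacles. Ding, Hou and Yin [6] removed the logarithm, and found the Hörmander constant, for convex obstacles and scalar equations with $B=0$. For null conditions and the Neumann problem see Hou, Yin and Yuan [8, 9]. All these results restrict the geometry in order to have fast local energy decay.

Without such a restriction there are two difficulties. **First**, trapped rays rule out uniform local energy decay [18], and the logarithmic rate of Burq [3] is optimal in general. **Second**, summing the usual local energy estimates over dyadic annuli loses a logarithm. The proof has three ingredients.

- A wave sent from far away has square integrable local energy near *any* obstacle (Theorem 3.1). By reciprocity, this reduces to the fact that a source near the obstacle radiates finite energy. The argument is related to Rosenblum's lemma [19]. Its splitting into angular modes follows Burq [3]; see [4, 5] for resolvent bounds far from the obstacle.
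- The nonlinearity does feed the trapped waves, but only at size $\varepsilon^2$. We do not ask this part to decay, since it is harmless up to time $A\varepsilon^{-2}$.
- A weak type maximal form of the local energy estimate avoids the logarithm (Lemma 2.1).

Accordingly we split $u=v+w$ and argue as follows.
$$
\begin{array}{c}
\text{far source: } v=O(\varepsilon)\text{ in }L^2_tL^2_{\rm loc}\qquad\quad
\text{near source: } w=O(\varepsilon^2)\text{ in }L^\infty_tL^2_{\rm loc}\\
\Downarrow\\
\int_0^T\|\partial u\|_{L^\infty}dt\lesssim T^{1/2}(\varepsilon+\varepsilon^2T^{1/2})\quad\Longrightarrow\quad\text{lifespan.}
\end{array}
$$

The data will always be functions in $C_c^\infty(\mathbb R^2)$ that vanish on $\mathcal K$, so all compatibility conditions hold. Let $T_\varepsilon$ be the lifespan of the smooth solution. We use the standard local theory (see [10, Section 9], [17], [9]). For small $\varepsilon$ it gives a unique solution with finite propagation speed, which continues as long as $\sum_{|a|\le23}\|\partial\partial^au\|_{L^2}$ stays below a fixed small constant.

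**Theorem 1.1.** *For every obstacle and either boundary condition there is $R_0$ with the following property. For every system (1.1) and all $f,g\in C_c^\infty(\{|x|>R_0\})$ there are $A,\varepsilon_0>0$ such that*
$$T_\varepsilon\ge A\varepsilon^{-2},\qquad 0<\varepsilon\le\varepsilon_0 .$$

This follows from a criterion valid for all data. Let $u_L$ solve $\Box_cu_L=0$, $\mathcal Bu_L=0$ with data $(f,g)$, and set
$$\Lambda(T)=\sum_{|a|\le16}\|\partial\partial^au_L\|_{L^2([0,T]\times\mathcal D_2)}.$$

**Theorem 1.2.** *For every obstacle, every system (1.1) and all data there are $A_1,\varepsilon_0>0$ such that, for $\varepsilon\le\varepsilon_0$,*
$$\varepsilon T^{1/2}(1+\Lambda(T))\le A_1\quad\Longrightarrow\quad T_\varepsilon>T .$$

Energy conservation gives $\Lambda(T)\le CT^{1/2}$, so $T_\varepsilon\ge A/\varepsilon$ always holds. Both exponents, $2$ and $1$, are optimal.

**Theorem 1.3.** *(i) For every obstacle and either boundary condition, the equation $\Box u=(\partial_tu)^2$ with $f=0$ and $0\le g\not\equiv0$ has $T_\varepsilon\le C\varepsilon^{-2}$.*

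*(ii) There are an obstacle, a semilinear Dirichlet system (1.1) and data for which $\liminf_{\varepsilon\to0}\varepsilon^\gamma T_\varepsilon=0$ for every $\gamma>1$.*

For the Dirichlet condition, part (i) is due to Zhou and Han [22].

**Remark 1.4.** Outside a star-shaped Dirichlet obstacle the local energy norms of $u_L$ are $O(1/t)$ [13, Lemma 3.5], so $\Lambda$ is bounded for all data. Theorem 1.2 therefore removes the logarithm from [14] for the whole class of equations treated there. Unlike [6], we do not identify the best constant $A$.

**Remark 1.5.** The potential of an irrotational polytropic gas with adiabatic exponent $\gamma$ and unit sound speed satisfies
$$\Box u=-2\nabla u\cdot\nabla\partial_tu-(\nabla u)^{\mathsf T}\nabla^2u\,\nabla u-(\gamma-1)\big(\partial_tu+\tfrac12|\nabla u|^2\big)\Delta u,$$
and (1.2) holds. Thus a weak sound pulse sent from far away at any smooth rigid body forms no shock before time $A\varepsilon^{-2}$.

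Section 2 contains the maximal estimate and the energy inequalities. Section 3 treats incident waves. Theorems 1.1 and 1.2 are proved in Section 4, and Theorem 1.3 in Section 5.

## 2. Preliminary

Constants never depend on $T$ or $\varepsilon$. Unless stated otherwise, functions are smooth with bounded support for $0\le t\le T$. We write $\|\cdot\|$ for the $L^2(\mathcal D)$ norm and $|Z^{\le k}v|=\sum_{|a|\le k}|Z^av|$, and similarly for $\partial$ and $\nabla$. Set
$$
E_k(v)=\|\partial^{\le k}\partial v(t)\|,\qquad L_k(v)=\|\partial^{\le k}\partial v\|_{L^2([0,T]\times\mathcal D_2)},
$$
$$
X_k(v)=\sup_{R\ge2}R^{-1/2}\|\partial^{\le k}\partial v\|_{L^2([0,T]\times\mathcal D_R)}.
$$
The linear estimates are proved for $\Box$. They extend to $\Box_c$ by rescaling time in each component.

**Lemma 2.1.** *Let $\Box v=F+G$ on $[0,T]\times\mathbb R^2$, with $G$ supported in $|x|\le2$. Put $e_R(t)=R^{-1/2}\|\partial v(t)\|_{L^2(B_R)}$. Then*
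$$
\sup_{R\ge1}\|e_R\|_{L^2(0,T)}+T^{-1/2}\int_0^T\sup_{R\ge1}e_R\,dt\le C\big(\|\partial v(0)\|_{L^2}+\|F\|_{L^1L^2}+\|G\|_{L^2L^2}\big).
$$

The first term is the estimate of Keel–Smith–Sogge type. The second is what removes the logarithm.

*Proof.* Let $\mathcal M$ be the Hardy–Littlewood maximal operator on $\mathbb R$. Suppose that for some $0\le\rho\in L^1(\mathbb R)$,
$$
e_R(t)^2\le CR^{-1}\int_{|s-t|\le6R}\rho(s)\,ds+C\big(\mathcal M\sqrt\rho\,(t)\big)^2.\tag{2.1}
$$
Fubini's theorem and the $L^2$ maximal theorem give $\|e_R\|_{L^2}^2\le C\|\rho\|_{L^1}$. Also $\sup_Re_R^2\le C\mathcal M\rho$, so the weak $(1,1)$ inequality gives
$$
\int_0^T\sup_Re_R\,dt\le\int_0^\infty\min\big(T,C\|\rho\|_{L^1}\sigma^{-2}\big)\,d\sigma\le CT^{1/2}\|\rho\|_{L^1}^{1/2}.
$$

Let $S_0(t)=\sin(t|D|)/|D|$. Its kernel is $(2\pi)^{-1}(t^2-|x-y|^2)_+^{-1/2}$. Take first $v=S_0(t)g$ and $\rho(s)=\int_{|y|=s}|g|^2$. For fixed $t$ and $R$, split $g$ into three parts.

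The part in $|y|>t+2R$ does not reach $B_R$. The part in $||y|-t|\le2R$ gives the first term of (2.1), by energy conservation. For $|y|<t-2R$ and $|x|\le R$, the first derivatives of the kernel are $O(t^{-1/2}(t-|y|)^{-3/2})$. Hence this part contributes to $|\partial v(t,x)|$ at most
$$
C\int_0^{t-2R}(t-s)^{-3/2}\sqrt{\rho(s)}\,ds\le CR^{-1/2}\mathcal M\sqrt\rho\,(t).
$$
This proves (2.1). For data $(f,0)$, the components of $\partial v$ are sums of components of $\partial S_0(t)\partial_jf$. The term $F$ follows from Duhamel's formula and Minkowski's inequality.

It remains to treat $G$. The dual of the bound just proved for $\|e_2\|_{L^2}$ is
$$\Big\|\int_I\partial S_0(t-s)G(s)\,ds\Big\|_{L^2}\le C\|G\|_{L^2(I\times B_2)}$$
for intervals $I\subset[0,t]$. Put $\rho(s)=\|G(s)\|_{L^2}^2$. The times $s\ge t-6R$ give the first term of (2.1). For earlier times the differentiated kernel is $O((t-s)^{-2})$ on $B_R\times B_2$. These times therefore contribute at most $CR^{-1}\mathcal M\sqrt\rho\,(t)$ to $|\partial v|$. So (2.1) holds again. ∎

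**Lemma 2.2.** *For $k\ge2$ and any $v$ on $[0,T]\times\overline{\mathcal D}$,*
$$X_k(v)\le C\big(E_k(v)(0)+\|\partial^{\le k}\Box_cv\|_{L^1L^2}+L_k(v)\big),\tag{2.2}$$
$$\int_0^T\|Z^{\le k-2}\partial v\|_{L^\infty}dt\le CT^{1/2}\big(\|Z^{\le k}\partial v(0)\|+\|Z^{\le k}\Box_cv\|_{L^1L^2}+L_k(v)\big).\tag{2.3}$$

*Proof.* Fix a smooth $\beta(x)$ equal to $0$ near $\overline{B_1}$ and to $1$ for $|x|\ge2$. For $1\le|a|\le k$ apply Lemma 2.1 to $\beta Z^av$, with $G=[\Box,\beta]Z^av$. For $a=0$ apply it to $\bar v+\beta(v-\bar v)$, where $\bar v(t)$ is the mean of $v$ over $\mathcal D_2$. In that case
$$G=[\Box,\beta](v-\bar v)+(1-\beta)\bar v''.$$
In both cases $\|G\|_{L^2L^2}\le CL_k(v)$, using Poincaré's inequality when $a=0$. The region $\mathcal D_2$ itself is controlled by $L_k(v)$. Taking only $Z^a=\partial^a$ gives (2.2).

Sobolev's inequality on $\mathcal D_3$ and on the cylinders $[r-1,r+1]\times\mathbb S^1$ gives
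$$\|\phi\|_{L^\infty(\mathcal D)}\le C\sup_{R\ge2}R^{-1/2}\|Z^{\le2}\phi\|_{L^2(\mathcal D_R)}.$$
Thus (2.3) follows from the second term in Lemma 2.1. ∎

**Lemma 2.3.** *Suppose $\mathcal Bu=\mathcal B\phi=0$. Let $\tilde h=\chi(x)h(\partial u)$ be small, and put $P_\chi=\Box_c-\tilde h^{\alpha\beta}\partial_\alpha\partial_\beta$. There is an energy $\mathcal E(\phi)\approx\|\partial\phi\|^2$ with*
$$\frac d{dt}\mathcal E(\phi)\le2\int|P_\chi\phi||\partial_t\phi|\,dx+C\int|\partial\tilde h||\partial\phi|^2dx.\tag{2.4}$$
*Moreover,*
$$E_k(\phi)\le C\sum_{j\le k}\|\partial\partial_t^j\phi\|+C\|\partial^{\le k-1}\Box_c\phi\|.\tag{2.5}$$

*Proof.* Multiply $P_\chi\phi$ by $2\partial_t\phi$ and integrate. This gives (2.4) with
$$\mathcal E=\int\Big(|\partial_t\phi|^2+\sum_Ic_I^2|\nabla\phi^I|^2-2\tilde h^{0\beta}\partial_\beta\phi\cdot\partial_t\phi+\tilde h^{\alpha\beta}\partial_\alpha\phi\cdot\partial_\beta\phi\Big)dx .$$
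The boundary terms vanish by the boundary condition and (1.2).

For $l\ge2$, elliptic regularity and Poincaré's inequality near $\mathcal K$ give $\|\nabla^l\phi\|\le C(\|\Delta\phi\|_{H^{l-2}}+\|\nabla\phi\|)$. Apply this to $\partial_t^j\phi$, express $\Delta$ through $\partial_t^2$ and $\Box_c$, and induct on $l$. This gives (2.5). ∎

## 3. Resolvent Estimates and Local Energy Estimates for Incident Waves

Put $[g]_k=\||x|^{-1/2}\nabla^{\le k}g\|_{L^1}$.

**Theorem 3.1.** *For every obstacle and either boundary condition there is $R_0$ with the following property. Let $\Box_cv=F$ and $\mathcal Bv=0$, with data $(f,g)$. If $f,g,F$ are supported in $|x|\ge R_0$, then for even $k\ge0$,*
$$L_k(v)\le C_k\Big([f]_{k+6}+[g]_{k+4}+\int_0^T[F(t)]_{k+4}\,dt\Big).$$

Let $\mathcal H=-\Delta$ with the condition $\mathcal B$. Its spectrum is purely absolutely continuous. Let $\mathcal R(\lambda)=(\mathcal H-(\lambda+i0)^2)^{-1}$ be the outgoing resolvent, and write $\langle\phi,\varphi\rangle=\int\phi\varphi\,dx$. We quote two results.

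**(a)** (Burq [3, Theorem 2]; see also [20].) For either boundary condition and each $\lambda_0>0$,
$$\|\mathcal R(\lambda)\|_{L^2(\mathcal D_4)\to L^2(\mathcal D_4)}\le Ce^{C\lambda},\qquad\lambda\ge\lambda_0.$$

**(b)** (Watson [21, §§13.73–13.74].) Let $H_n=H_n^{(1)}$ be the Hankel functions, and let $z>0$. Then $|H_n(z)|$ is decreasing, and so is $z^{1/2}|H_n(z)|$ if $n\ne0$. For $z\ge2|n|$ we have $|H_n(z)|^2\le C/z$, with an absolute constant $C$.

**Lemma 3.2.** *If $|n|\ge16\lambda>0$ and $r\ge8$, then $r^{1/2}|H_n(\lambda r)|\le4e^{-|n|/3}|H_n(4\lambda)|$.*

*Proof.* By Bessel's equation, $\rho(z)=z^{1/2}|H_n(z)|$ satisfies $\rho''\ge((n^2-\frac14)z^{-2}-1)\rho$. On $[4\lambda,8\lambda]$ the coefficient is at least $n^2/(2z^2)\ge n^2/(128\lambda^2)$. Since $\rho'\le0$, comparison gives $\rho(4\lambda)\ge\rho(8\lambda)\cosh(|n|/\sqrt8)$. Finally $\rho(\lambda r)\le\rho(8\lambda)$. ∎

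**Lemma 3.3.** *There is $R_0\ge32$ with the following property. For real $\varphi\in L^2(\mathcal D_4)$, put $\psi_\lambda=\mathcal R(\lambda)\varphi$ and $\Psi_\varphi(\lambda)=\sup_{|y|\ge R_0}|y||\psi_\lambda(y)|^2$. Then*
$$\int_0^\infty\frac{\lambda^2}{1+\lambda^2}\Psi_\varphi\,d\lambda\le C\|\varphi\|^2.\tag{3.1}$$
*If the condition is Dirichlet, or if $\int\varphi=0$, then*
$$\int_0^\infty\Psi_\varphi\,d\lambda\le C\|\varphi\|^2.\tag{3.2}$$

*Proof.* In this proof, norms of $\psi=\psi_\lambda$ are taken over $\mathcal D_4$. For $r\ge4$ expand $\psi=\sum a_nH_n(\lambda r)e^{in\theta}$. Apply Green's formula on $\mathcal D_4$. By the Wronskian, its imaginary part is
$$J(\lambda):=\operatorname{Im}\langle\psi,\varphi\rangle=4\sum_n|a_n|^2 .$$
Since $|H_n|$ decreases, its real part gives
$$\|\nabla\psi\|^2\le\lambda^2\|\psi\|^2+|\langle\psi,\varphi\rangle|.\tag{3.3}$$

Under the hypothesis of (3.2), Poincaré's inequality gives $|\langle\phi,\varphi\rangle|\le C\|\varphi\|\|\nabla\phi\|_{L^2(\mathcal D_4)}$ for all $\phi$ locally in the form domain of $\mathcal H$. Stone's formula now yields
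$$\frac2\pi\int_0^\infty\lambda J\,d\lambda=\|\varphi\|^2,\qquad\frac2\pi\int_0^\infty\frac J\lambda\,d\lambda=\|\mathcal H^{-1/2}\varphi\|^2\le C\|\varphi\|^2.\tag{3.4}$$
The first identity always holds. The second bound holds under the hypothesis of (3.2).

Let $\omega(\lambda)=1$ under that hypothesis, and $\omega(\lambda)=1+\lambda^{-1}$ otherwise. We claim that
$$\|\nabla\psi\|^2\le Ce^{2C_0\lambda}\omega(\lambda)\|\varphi\|^2,\qquad\lambda>0.\tag{3.5}$$
For $\lambda\ge\lambda_0$ this follows from (a) and (3.3). For small $\lambda$, Poincaré's inequality and (b) give
$$\|\psi\|^2\le C\|\nabla\psi\|^2+C|a_0H_0(4\lambda)|^2\le C\|\nabla\psi\|^2+C\lambda^{-1}|\langle\psi,\varphi\rangle|.$$
Inserting this in (3.3), we get $\|\nabla\psi\|^2\le C|\langle\psi,\varphi\rangle|$, and then $\|\psi\|\le C\lambda^{-1}\|\varphi\|$. Both cases of (3.5) follow.

Set $M=\max(16,3C_0+3)$ and $R_0=2M$, and let $r\ge R_0$. For the modes with $|n|\le M\lambda$, (b) and the Cauchy–Schwarz inequality give
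$$r\Big(\sum_{|n|\le M\lambda}|a_nH_n(\lambda r)|\Big)^2\le C(1+\lambda^{-1})J(\lambda).$$
For $n\ne0$, the trace and Poincaré inequalities give $|a_nH_n(4\lambda)|\le C\|\nabla\psi\|$. By Lemma 3.2 and (3.5),
$$r^{1/2}\sum_{|n|>M\lambda}|a_nH_n(\lambda r)|\le Ce^{-M\lambda/3}\|\nabla\psi\|\le Ce^{-\lambda}\omega^{1/2}\|\varphi\|.$$
Therefore $\Psi_\varphi\le C(1+\lambda^{-1})J+Ce^{-2\lambda}\omega\|\varphi\|^2$. Now use (3.4). ∎

*Proof of Theorem 3.1.* Let $S(t)=\sin(t\sqrt{\mathcal H})/\sqrt{\mathcal H}$. It suffices to prove $L_k(S(t)g)\le C[g]_{k+4}$ for real $g$. Indeed, data $(f,0)$ give $\partial_tS(t)f$, which is handled by the case $k+2$. For the source we use Duhamel's formula. On $\mathcal D_2$ all derivatives pass under the integral, because $S(t-s)F(s)$ vanishes there when $t-s$ is small.

Put $\Phi_\lambda=\operatorname{Im}\mathcal R(\lambda)g$. Then $(\Delta+\lambda^2)\Phi_\lambda=0$ and $\mathcal B\Phi_\lambda=0$. By Stone's formula, $S(t)g=\frac2\pi\int_0^\infty\sin(t\lambda)\Phi_\lambda\,d\lambda$. Plancherel's theorem gives
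$$L_k(S(t)g)^2\le C\sum_{1\le l+|b|\le k+1}\int_0^\infty\lambda^{2l}\|\nabla^b\Phi_\lambda\|_{L^2(\mathcal D_2)}^2\,d\lambda.$$
Let $\bar\Phi_\lambda$ be $0$ in the Dirichlet case, and the mean of $\Phi_\lambda$ over $\mathcal D_3$ in the Neumann case. By local elliptic regularity up to the boundary, the right side is at most
$$C\int_{\mathcal D_3}\int_0^\infty\Big(|\Phi_\lambda(x)-\bar\Phi_\lambda|^2+\lambda^2(1+\lambda^2)^{k+1}|\Phi_\lambda(x)|^2\Big)d\lambda\,dx.\tag{3.6}$$

For real $\varphi\in L^2(\mathcal D_4)$, symmetry of the resolvent gives $\langle\Phi_\lambda,\varphi\rangle=\langle g,\operatorname{Im}\psi_\lambda\rangle$. On the support of $g$ we have $-\Delta\psi_\lambda=\lambda^2\psi_\lambda$. Integrating by parts,
$$(1+\lambda^2)^{2j}|\langle\Phi_\lambda,\varphi\rangle|^2\le C\,\Psi_\varphi(\lambda)\,[g]_{2j}^2.\tag{3.7}$$

It remains to express point values through such pairings. Let $G(x,z)$ be the Green function of $-\Delta$ on $\mathcal D_4$, with the condition $\mathcal B$ on $\partial\mathcal K$ and the Dirichlet condition on $|z|=4$. Choose $\chi\in C_c^\infty(B_4)$ equal to $1$ on $B_{7/2}$. Applying $G$ to $-\Delta(\chi\Phi_\lambda)$ gives, for $x\in\mathcal D_3$,
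$$\Phi_\lambda(x)=\lambda^2\langle\Phi_\lambda,\varphi_x\rangle+\langle\Phi_\lambda,\varphi_x'\rangle,\tag{3.8}$$
where
$$\varphi_x=\chi G(x,\cdot),\qquad\varphi'_x=2\nabla\chi\cdot\nabla_zG(x,\cdot)+G(x,\cdot)\Delta\chi .$$
Both functions are bounded in $L^2$ uniformly in $x$. This is because $G$ maps $L^2$ into $H^2\subset L^\infty$, and $G(x,\cdot)$ is harmonic in $3<|z|<4$.

The second term of (3.6) is now at most $C[g]_{k+4}^2$, by (3.8), (3.7) with $2j=k+4$, and (3.1).

For the first term in the Neumann case, subtract from (3.8) its average in $x$. Applying $G$ to $-\Delta\chi$ shows that $\int\varphi_x'=1$, so $\varphi_x'$ minus its average in $x$ has integral zero. In both cases, then, (3.2) applies to the last pairing in (3.8). The other pairing carries the factor $\lambda^2$, and is controlled by (3.1) and (3.7) with $j=1$. ∎

## 4. The Proof of Theorems 1.1 and 1.2

For the data of Theorem 1.1, Theorem 3.1 shows that $\Lambda(T)$ is bounded. So it suffices to prove Theorem 1.2.

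Let $T<T_\varepsilon$, and set
$$W(t)=\|Z^{\le12}\partial u(t)\|_{L^\infty},\qquad X=X_{15}(u)+\varepsilon,\qquad\Theta=\varepsilon(1+\Lambda(T)).$$
Assume that $T^{1/2}\Theta\le A_1$. For a small fixed $\delta$, we make the bootstrap assumptions
$$\sup_{[0,T]}W\le\delta,\qquad\int_0^TW\,dt\le1,\qquad T^{1/2}X\le\delta.\tag{4.1}$$
These quantities are continuous in $T$, and (4.1) holds for small $T$. Constants below may depend on $f,g$, but not on $\delta$ or $A_1$.

### 4.1. Estimates of the energies

Let $P=P_1$, and let $\Gamma$ denote either $\partial$ or $Z$. The chain rule gives
$$|P\Gamma^au|\le CW|\Gamma^{\le|a|}\partial u|\quad(|a|\le23),\qquad|\Gamma^aQ|\le CW|\Gamma^{\le|a|+1}\partial u|\quad(|a|\le22).\tag{4.2}$$
Indeed, each term contains at least two factors $\Gamma^b\partial u$. Their orders add up to at most $24$, so at most one of them has $|b|>12$.

Apply (2.4) to $\partial_t^ju$ for $j\le23$, and then use (2.5). We obtain
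$$E_{23}(u)(t)\le C\varepsilon+C\int_0^tWE_{23}(u)\,ds+C\delta E_{23}(u)(t).$$
Gronwall's inequality and (4.2) give
$$\sup_{[0,T]}E_{23}(u)+\|\partial^{\le22}Q\|_{L^1L^2}\le C\varepsilon.\tag{4.3}$$

As in [16], the rotations are handled with a cutoff. Apply (2.4) to $\beta Z^au$ for $1\le|a|\le15$. The commutator $[P,\beta]Z^au$ is supported in $\overline{\mathcal D_2}$. There both it and $\partial_t(\beta Z^au)$ are bounded by $C|\partial^{\le15}\partial u|$. Together with (4.3), this gives
$$\|Z^{\le15}\partial u(t)\|^2\le C\varepsilon^2+CL_{15}(u)^2+C\int_0^tW\|Z^{\le15}\partial u\|^2ds .$$
Hence $\|Z^{\le15}\partial u\|\le CX$, and $\|Z^{\le14}Q\|_{L^1L^2}\le CX$ by (4.2). Sobolev's inequality and (2.3) with $k=14$ yield
$$\sup_{[0,T]}W\le CX,\qquad\int_0^TW\,dt\le CT^{1/2}X.\tag{4.4}$$

### 4.2. Estimate of the far part

Fix $\chi\in C_c^\infty(B_{R_0+1})$ with $\chi=1$ on $B_{R_0}$. Write $u=v+w$, where
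$$\Box_cv=(1-\chi)Q,\qquad\Box_cw=\chi Q,\qquad\mathcal Bv=\mathcal Bw=0.$$
Here $v$ has data $\varepsilon(f,g)$ and $w$ has zero data. We claim that
$$\int_0^T[(1-\chi)Q]_{20}\,dt\le CT^{1/2}X^2.\tag{4.5}$$

The chain rule gives
$$|\nabla^{\le20}Q|\le C|\partial^{\le10}\partial u|\,|\nabla^{\le20}\partial^{\le1}\partial u|.$$
Consider the annulus $R\le|x|\le2R$ with $R=2^jR_0$, and put $\mu=\min(R,T)$. By the definition of $X$ and by (4.3), the first factor has $L^2_{t,x}$ norm at most $C\mu^{1/2}X$ on this annulus.

For the second factor, let $\phi$ be a component of $\partial u$ or $\partial^2u$, cut off smoothly to $R/2\le|x|\le4R$. Then
$$\|\phi\|_{L^2H^{14}}\le C\mu^{1/2}X,\qquad\|\phi\|_{L^2H^{22}}\le CT^{1/2}X.$$
By interpolation, $\|\phi\|_{L^2H^{20}}\le C\mu^{1/8}T^{3/8}X$.

The annulus therefore contributes at most $CR^{-1/2}\mu^{5/8}T^{3/8}X^2$ to (4.5). This is $CR^{1/8}T^{3/8}X^2$ when $R\le T$, and $CR^{-1/2}TX^2$ when $R>T$. Summing the two geometric series proves (4.5).

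Apply Theorem 3.1 with $k=16$ to $v-\varepsilon u_L$, and then (2.2) and (4.3) to $v$. Using (4.1), we get
$$X_{16}(v)\le C\Theta+CT^{1/2}X^2\le C\Theta+C\delta X.\tag{4.6}$$

### 4.3. Estimate of the near part

No decay is available for $w$, and we cannot afford to lose a derivative on it. We therefore keep the quasilinear terms in the operator:
$$P_\chi w=\chi\big(B(\partial u)+h^{\alpha\beta}(\partial u)\partial_\alpha\partial_\beta v\big).$$
Put $\ell_k(\phi)=\|\partial^{\le k}\partial\phi(t)\|_{L^2(\mathcal D_{R_0+1})}$. For $j\le15$ we claim that
$$\|P_\chi\partial_t^jw\|+\big\||\partial\tilde h|\,|\partial\partial_t^jw|\big\|\le C\ell_{15}(u)\big(\ell_{15}(u)+\ell_{16}(v)\big).\tag{4.7}$$

All terms on the left are supported in $\operatorname{supp}\chi$. Each is bounded by a sum of products $C|\partial^b\partial u||\partial^{b'}\partial\phi|$, with $\phi\in\{u,v,w\}$, $|b|\le15$ and $|b|+|b'|\le16$. The order $|b'|=16$ occurs only for $\phi=v$. Put the factor of order at most $8$ in $L^\infty$ by Sobolev's inequality, and use $\ell_{15}(w)\le\ell_{15}(u)+\ell_{15}(v)$. This proves (4.7).

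The time integral of the right side of (4.7) is at most $CX(X+X_{16}(v))$. The initial norms $\|\partial\partial_t^jw(0)\|$ are $O(\varepsilon^2)$. Also $\|\partial^{\le14}(\chi Q)\|\le CX^2$, by (4.2)–(4.4). Hence (2.4), (2.5) and (4.6) give
$$\sup_{[0,T]}E_{15}(w)\le CX(X+\Theta).\tag{4.8}$$

### 4.4. Conclusion

By (2.2), (4.3), (4.6) and (4.8),
$$X\le C\varepsilon+CL_{15}(v)+CT^{1/2}\sup_{[0,T]}E_{15}(w)\le C\Theta+C\delta X.$$
Fix $\delta$ so small that this implies $X\le C\Theta$.

If $T\ge1$ then $\Theta\le A_1$, and if $T\le1$ then $\Theta\le C\varepsilon$. So (4.4) gives
$$\sup_{[0,T]}W\le C(A_1+\varepsilon),\qquad\int_0^TW\,dt+T^{1/2}X\le CA_1 .$$
For small $A_1$ and $\varepsilon_0$, this strictly improves (4.1). The function $T^{1/2}\Theta$ is increasing in $T$. By continuity, (4.3) therefore holds as long as $T<T_\varepsilon$ and $T^{1/2}\Theta\le A_1$. The local theory completes the proof. ∎

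## 5. The Proof of Theorem 1.3

### 5.1. Blow-up outside every obstacle

We use the test function method of [22]. Let $\psi_0(x)=\int_{\mathbb S^1}e^{x\cdot\omega}d\omega$. Subtract from it the decaying solution of $\Delta\psi=\psi$ with boundary data $\mathcal B\psi_0$, and call the result $\psi_1$. The maximum principle and Hopf's lemma give $0<\psi_1\le C\psi_0$ in $\mathcal D$. Put $\psi=e^{-t}\psi_1$, and
$$I=\int\psi\,\partial_tu\,dx,\qquad J=\int\psi u\,dx,\qquad N=\int\psi(\partial_tu)^2dx .$$
The equation gives $(I+J)'=N$ and $(I-J)'=N-2(I-J)$. Initially $J=0$ and $I=c\varepsilon>0$, so $I\ge(I+J)/2>0$.

The integral of $\psi$ over the support of $u(t)$ is $O((1+t)^{1/2})$. By the Cauchy–Schwarz inequality,
$$(I+J)'\ge c(1+t)^{-1/2}(I+J)^2.$$
Thus $T_\varepsilon\le C\varepsilon^{-2}$, which is part (i).

### 5.2. Quasimodes in a cavity

The normalization $\mathcal K\subset B_1$ plays no role from now on, and the boundary condition is Dirichlet. Use the elliptic coordinates $x_1+ix_2=\sin(\eta+i\xi)$, and let $\mathcal C=\{|\xi|<1,\ |\eta|<1\}$. Take any obstacle with $\mathcal C\subset\mathcal D$ whose boundary contains the two arcs $\xi=\pm1$, $|\eta|\le1$. The quasimodes below are the classical bouncing ball modes; see [2]. We also need a lower bound for their cubic moment.

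**Lemma 5.1.** *For a sequence $\lambda\to\infty$ there are real $\phi\in C^\infty(\overline{\mathcal D})$, supported in $\overline{\mathcal C}$ and vanishing on $\partial\mathcal K$, such that*
$$\|\phi\|_{C^n}\le C_n\lambda^n\ \ (n\ge0),\qquad\|(\Delta+\lambda^2)\phi\|\le Ce^{-c_0\lambda},\qquad\Big|\int\phi^3dx\Big|\ge c\lambda^{-2}.$$

*Proof.* With $b=\cosh^2\xi-\sin^2\eta$, we have $dx=b\,d\xi\,d\eta$ and $\Delta=b^{-1}(\partial_\xi^2+\partial_\eta^2)$.

Let $Y>0$, with $\max Y=1$, be the Dirichlet ground state of $-\partial_\eta^2+\lambda^2\sin^2\eta$ on $(-1,1)$. Its eigenvalue $\alpha$ is continuous in $\lambda$, and a test function of width $\lambda^{-1/2}$ shows that $0<\alpha\le C\lambda$. For $|\eta|\ge1/4$ we have $Y''\ge c\lambda^2Y$. Thus $Y$ and $Y'$ are exponentially small for $|\eta|\ge1/2$. Since $|Y'|\le C\lambda$, we get $\int_{|\eta|\le1/2}Y^3\ge c/\lambda$.

Put $k^2=\lambda^2\cosh^2\xi-\alpha$, and let $\Xi$ be the even solution of $\Xi''+k^2\Xi=0$ with $\Xi(0)=1$. Gronwall's inequality gives $k^2\Xi^2+\Xi'^2\approx\lambda^2$ on $[-1,1]$. The number of zeros of $\Xi$ in $(0,1)$ tends to infinity with $\lambda$. By continuity, $\Xi(\pm1)=0$ for a sequence $\lambda\to\infty$.

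The product $\Xi Y$ solves $(\Delta+\lambda^2)(\Xi Y)=0$. Set $\phi=\Xi(\xi)Y(\eta)\chi(\eta)$, where $0\le\chi\in C_c^\infty(-1,1)$ equals $1$ on $[-\frac12,\frac12]$. The first two bounds follow.

For the third, multiply the identity
$$k^4\Xi^3=-\big(\tfrac23\Xi'^3+k^2\Xi^2\Xi'\big)'+(k^2)'\Xi^2\Xi'$$
by $bk^{-4}$ and integrate by parts. In the remaining integrals use $3\Xi^2\Xi'=(\Xi^3)'$ and $\Xi'^3=(\Xi\Xi'^2)'+2k^2\Xi^2\Xi'$, and integrate by parts once more. This gives, uniformly in $\eta$,
$$\int_{-1}^1b\,\Xi^3d\xi=-\tfrac43\,b(1,\eta)\,k(1)^{-4}\,\Xi'(1)^3+O(\lambda^{-2}).$$
The main term has size $\lambda^{-1}$ and a sign independent of $\eta$. Integrating against $(\chi Y)^3$ finishes the proof. ∎

### 5.3. Blow-up for data in the cavity

Consider the system
$$
\begin{aligned}
\Box u_1&=0,&(\partial_t^2-4\Delta)u_2&=\partial_tu_1\partial_tu_3,\\
\Box u_3&=\partial_tu_1\partial_tu_2,&\Box u_4&=|\partial u_4|^2+|\partial u_2|^2,
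\end{aligned}
$$
with $\partial_tu_1(0)=\partial_tu_3(0)=\varepsilon g$ and all other data zero. Here $g$ belongs to the Fréchet space $\mathcal X$ of real smooth functions on $\mathbb R^2$ supported in $\overline{\mathcal C}$.

Put $a=\cos(t\sqrt{\mathcal H})g$. This function is bounded in $(t,x)$. Let $U$ solve $(\partial_t^2-4\Delta)U=a^2$ with zero data. With $d(x)=\min(1,\operatorname{dist}(x,\mathcal K))$, define
$$\|V\|_T=T^{-1/2}\|d\,\partial V\|_{L^2([T,2T]\times\mathcal D)},\qquad p_T(g)=\|U\|_T,$$
$$\mathcal F_n=\{g\in\mathcal X:\ p_T(g)\le nT^{1-1/n}\text{ for all }T\ge1\}.$$

**Step 1.** *If $\gamma>1$ and $T_\varepsilon\ge\varepsilon^{-\gamma}$ for all small $\varepsilon$, then $g\in\bigcup_n\mathcal F_n$.*

For $z\in\mathbb C$ solve the linear system
$$(\partial_t^2-4\Delta)V_2=za\,\partial_tV_3,\qquad\Box V_3=za\,\partial_tV_2,$$
with $\partial_tV_3(0)=g$ and all other data zero. Then $V_2$ is entire and odd in $z$. Moreover $\partial_zV_2|_{z=0}=U$, and $u_2=\varepsilon V_2|_{z=\varepsilon}$.

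The time derivative of the total energy of $(V_2,V_3)$ equals
$$4\operatorname{Re}z\int a\operatorname{Re}(\partial_tV_2\overline{\partial_tV_3})\,dx.$$
Hence $N(z)=\|V_2\|_T$ satisfies
$$N(z)\le Ce^{CT|\operatorname{Re}z|}.\tag{5.1}$$
Also $\log N$ is subharmonic.

Let $T$ be large, and put $\rho=(4T)^{-1/\gamma}$. For $0<\varepsilon\le\rho$ the solution exists on $[0,3T]$. Multiply the equation for $u_4$ by $\zeta^2$, where $\zeta=\zeta_0(t/T)d(x)$ and $\zeta_0\in C_c^\infty(0,3)$ equals $1$ on $[1,2]$. Integration by parts gives
$$\iint\zeta^2\big(|\partial u_4|^2+|\partial u_2|^2\big)\le2\iint|\zeta||\partial\zeta||\partial u_4|.$$
Since $u_4$ is supported in $|x|\le C+2t$, it follows that
$$\iint\zeta^2|\partial u_2|^2\le\iint_{\operatorname{supp}u_4}|\partial\zeta|^2\le CT.$$
Thus $|z|N(z)\le C$ on $[-\rho,\rho]$. By (5.1), the same bound holds on $[-i\rho,i\rho]$.

In a quarter disc of radius $\rho$, the harmonic measure of the arc at $z$ is at most $2|z|^2/\rho^2$. So (5.1) gives $\log(|z|N(z))\le C+CT|z|^2/\rho$. On the circle of radius $r=(\rho/T)^{1/2}\in[1/T,\rho]$ we therefore have $N\le CT$.

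Now use the two half discs of radius $r$ cut out by the imaginary axis, on which $N\le C$. There the harmonic measure of the arc is at most $2|z|/r$. This gives $N\le C$ for $|z|\le r/\ln T$. By Cauchy's estimate,
$$p_T(g)\le Cr^{-1}\ln T\le CT^{(1+1/\gamma)/2}\ln T .$$
Since $\gamma>1$, and $p_T(g)\le CT$ for all $T\ge1$, Step 1 follows.

**Step 2.** *Each $\mathcal F_n$ is nowhere dense.*

The set $\mathcal F_n$ is closed. Suppose it has an interior point $g_0$. Since $U$ is quadratic in $g$,
$$2U[g]=U[g_0+g]+U[g_0-g]-2U[g_0].$$
By homogeneity there is $l$ such that
$$p_T(g)\le C\|g\|_{C^l}^2T^{1-1/n}\qquad\text{for all }g\in\mathcal X,\ T\ge1.\tag{5.2}$$

Take $\phi$ from Lemma 5.1, and put $\kappa=\int\phi^3$ and $T=e^{c_0\lambda/2}$. Cut $\phi$ off smoothly in the layer $1-|\xi|\le2\lambda^{-5}$. This produces $g\in\mathcal X$ with
$$\|g-\phi\|\le C\lambda^{-5/2},\qquad\|g\|_{C^l}\le C_l\lambda^{5l}.$$
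For $t\le2T$, the spectral theorem gives $\|a-\cos(\lambda t)\phi\|\le C\lambda^{-5/2}$. The energy and Poincaré inequalities give $\|U\|_{L^2(\mathcal C)}\le Ct\|g\|_{H^1}^2$. Therefore $y(t)=\langle U,\phi\rangle$ satisfies
$$y''+4\lambda^2y=\langle a^2,\phi\rangle+4\langle U,(\Delta+\lambda^2)\phi\rangle=\kappa\cos^2(\lambda t)+O(\lambda^{-5/2}).$$
The forcing is resonant, and
$$y'(t)=\tfrac14\kappa t\cos(2\lambda t)+O\big(|\kappa|\lambda^{-1}+t\lambda^{-5/2}\big).$$

Since $|\phi|\le C\lambda d$, we have $|y'|\le C\lambda\|d\,\partial_tU\|$. With $|\kappa|\ge c\lambda^{-2}$, this yields $p_T(g)\ge c\lambda^{-3}T$. As $T=e^{c_0\lambda/2}$, this contradicts (5.2) for large $\lambda$.

By Baire's theorem, a residual set of $g\in\mathcal X$ lies outside $\bigcup_n\mathcal F_n$. For such $g$ and every $\gamma>1$, Step 1 gives a sequence $\varepsilon\to0$ with $T_\varepsilon<\varepsilon^{-\gamma}$. Since $\gamma>1$ is arbitrary, part (ii) follows. ∎

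## References

1. S. Alinhac, Blowup of small data solutions for a quasilinear wave equation in two space dimensions, *Ann. of Math.* 149 (1999).
2. T. Betcke, S. N. Chandler-Wilde, I. G. Graham, S. Langdon, M. Lindner, Condition number estimates for combined potential integral operators in acoustics and their boundary element discretisation, *Numer. Methods Partial Differential Equations* 27 (2011).
3. N. Burq, Décroissance de l'énergie locale de l'équation des ondes pour le problème extérieur et absence de résonance au voisinage du réel, *Acta Math.* 180 (1998).
4. N. Burq, Lower bounds for shape resonances widths of long range Schrödinger operators, *Amer. J. Math.* 124 (2002).
5. F. Cardoso, G. Vodev, Uniform estimates of the resolvent of the Laplace–Beltrami operator on infinite volume Riemannian manifolds II, *Ann. Henri Poincaré* 3 (2002).
6. B. Ding, F. Hou, H. Yin, The sharp lifespan of small data smooth solutions to 2-D quadratic quasilinear wave equations in exterior domains, arXiv:2606.13996.
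7. L. Hörmander, *Lectures on Nonlinear Hyperbolic Differential Equations*, Springer, 1997.
8. F. Hou, H. Yin, M. Yuan, Global smooth solutions of 2-D quadratic quasilinear wave equations with null conditions in exterior domains, arXiv:2411.06984; F. Hou, H. Yin, Almost global solutions of 2-D quadratic quasilinear wave equations in exterior domains without the second null condition, arXiv:2611.01471.
9. F. Hou, H. Yin, M. Yuan, Long time smooth solutions of 2-D quadratic quasilinear wave equations in exterior domains with Neumann boundary conditions, arXiv:2602.14019.
10. M. Keel, H. F. Smith, C. D. Sogge, Global existence for a quasilinear wave equation outside of star-shaped domains, *J. Funct. Anal.* 189 (2002).
11. M. Keel, H. F. Smith, C. D. Sogge, Almost global existence for quasilinear wave equations in three space dimensions, *J. Amer. Math. Soc.* 17 (2004).
12. M. Keel, H. F. Smith, C. D. Sogge, Almost global existence for some semilinear wave equations, *J. Anal. Math.* 87 (2002).
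13. H. Kubo, Global existence for exterior problems of semilinear wave equations with the null condition in 2D, *Evol. Equ. Control Theory* 2 (2013).
14. N.-A. Lai, C. Ren, W. Xu, Long-time existence of quasilinear wave equations exterior to star-shaped obstacle in 2D, arXiv:2507.06897.
15. J. Metcalfe, C. D. Sogge, Hyperbolic trapped rays and global existence of quasilinear wave equations, *Invent. Math.* 159 (2005).
16. J. Metcalfe, C. D. Sogge, Long-time existence of quasilinear wave equations exterior to star-shaped obstacles via energy methods, *SIAM J. Math. Anal.* 38 (2006).
17. J. Metcalfe, C. D. Sogge, A. Stewart, Nonlinear hyperbolic equations in infinite homogeneous waveguides, *Comm. Partial Differential Equations* 30 (2005).
18. J. Ralston, Solutions of the wave equation with localized energy, *Comm. Pure Appl. Math.* 22 (1969).
19. M. Rosenblum, Perturbation of the continuous spectrum and unitary equivalence, *Pacific J. Math.* 7 (1957).
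20. G. Vodev, On the exponential bound of the cutoff resolvent, *Serdica Math. J.* 26 (2000).
21. G. N. Watson, *A Treatise on the Theory of Bessel Functions*, 2nd ed., Cambridge University Press, 1944.
22. Y. Zhou, W. Han, Blow-up of solutions to semilinear wave equations with variable coefficients and boundary, *J. Math. Anal. Appl.* 374 (2011).
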